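\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,theorem,enumerate,url}

\theoremstyle{change}
{\theorembodyfont{\slshape}
\newtheorem{theorem}{Theorem.}[section]
\newtheorem{corollary}[theorem]{Corollary.}}

\newcommand{\one}{\mathbf{1}}
\newcommand{\qed}{\nobreak\hfill$\square$}

\title{Cut degrees and the Laplacian bound\\ for independent sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Laplacian bound of Godsil and Newman for independent sets, together with its
case of equality. The proof estimates one sum of squares from below and from above, and the two conditions
for equality are the conditions for these two estimates to be tight. We correct the original statement of
the case of equality, and recover the bound for the Erd\H{o}s-R\'enyi graphs.
\end{abstract}

\section{Introduction}

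Fix a polarity of a projective plane of order $q$, and join two points when each lies on the polar line of
the other. The result is a \textsl{polarity graph}; the Erd\H{o}s-R\'enyi graph $ER(q)$ is the one defined by
the standard bilinear form on $PG(2,q)$. Each absolute point carries a loop, and erasing the loops makes the
graph irregular. In neither form is it covered by the ratio bound of Delsarte and Hoffman (see \cite{Haemers}
for the history of that bound).

Godsil and Newman \cite{GN} overcame this by using the Laplacian. Let $\mu$ be the greatest Laplacian
eigenvalue of a loopless graph on $n$ vertices. They showed that an independent set of size $s$, whose
vertices have average degree $d$, satisfies
\begin{equation}\label{bound}
  s \leq n\,\frac{\mu-d}{\mu}.
\end{equation}
Their Theorem~4.3 consists of \eqref{bound} and two conditions for equality, one combinatorial and one
spectral. We take this as their main theorem: it contains the ratio bound, and it yields the best of their
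bounds for $ER(q)$. (References to \cite{GN} are to the 2005 arXiv version.) The form with the minimum degree
in place of $d$ was also found in \cite{vDH,LLT,Zhang}.

The earlier proofs that we have seen begin with an auxiliary object: a test vector, a quotient matrix or a
shifted positive semidefinite matrix. They then extract the case of equality by a second argument. Here we
apply the Laplacian to the characteristic vector of the set and estimate the length of the result in two
ways. The bound and both conditions are read from a single line. The simplification we claim concerns the
theorem as a whole. For \eqref{bound} alone the usual Rayleigh quotient argument is equally short, and we do
not claim to improve on it.

The proof is in Section~\ref{sec:bound}. After it we sharpen the case of equality, compare the proof with
earlier ones, and return to polarity graphs.

\section{Framework}\label{sec:framework}

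Let $X$ be a graph on $n$ vertices with at least one edge and, until Section~\ref{sec:ER}, no loops. Its
Laplacian is the symmetric matrix $L$ given by
\[ (Lx)_i = \sum_{j \sim i} (x_i-x_j). \]
Thus $L\one=0$, and $x^TLx$ is the sum of $(x_i-x_j)^2$ over the edges $ij$. So the greatest eigenvalue $\mu$
is positive and all eigenvalues lie in $[0,\mu]$.

We use two elementary facts. First, if $m$ real numbers have sum $e$, then their squares have sum at least
$e^2/m$, with equality exactly when the numbers are all the same. Second, $\theta^2\leq\mu\theta$ on
$[0,\mu]$, with equality exactly at the endpoints. Writing a vector $x$ in an orthonormal basis of
eigenvectors, we see from this that
\[ x^TL^2x \leq \mu\, x^TLx, \]
with equality exactly when $x$ lies in the sum of the eigenspaces for $0$ and $\mu$.

Throughout, $S$ is a non-empty independent set with size $s$, average degree $d$ and characteristic vector
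$z$. Since $X$ has an edge, $s<n$. The \textsl{cut} is the set of edges with one end in $S$; it has $e=sd$
edges. The \textsl{cut degree} $b_i$ is the number of these edges at the vertex $i$. The cut is
\textsl{semi-regular} if $b_i$ is constant on $S$ and constant off $S$.

\section{The Bound}\label{sec:bound}

If $d=0$ then \eqref{bound} says $s\leq n$, and holds strictly. So assume $d>0$.

The $i$-th entry of $Lz$ is $b_i$ for $i$ in $S$ and $-b_i$ otherwise, and the cut degrees sum to $e$ on each
side of the cut. Hence
\begin{equation}\label{chain}
  \frac{e^2}{s}+\frac{e^2}{n-s} \;\leq\; \sum_i b_i^2 \;=\; z^TL^2z \;\leq\; \mu\, z^TLz \;=\; \mu e.
\end{equation}
The left inequality is tight exactly when the cut is semi-regular, and the right one exactly when $z$ lies in
the sum of the eigenspaces for $0$ and $\mu$. Dividing the two ends by $e$ gives $nd/(n-s)\leq\mu$, which is
\eqref{bound}. This proves the theorem.

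\begin{theorem}\label{thm:main}
  Let $X$ be a loopless graph on $n$ vertices with at least one edge, and with greatest Laplacian eigenvalue
  $\mu$. A non-empty independent set $S$ with size $s$, average degree $d$ and characteristic vector $z$
  satisfies
  \[ s \leq n\,\frac{\mu-d}{\mu}. \]
  Equality holds if and only if $d>0$ and both of the following hold:
  \begin{enumerate}[(i)]
    \item The cut between $S$ and its complement is semi-regular.
    \item $z$ lies in the sum of the Laplacian eigenspaces for $0$ and $\mu$.\qed
  \end{enumerate}
\end{theorem}

Since $d$ is at least the minimum degree $\delta$, every independent set has size at most
$n(\mu-\delta)/\mu$. If $X$ is $k$-regular with least adjacency eigenvalue $\tau$, then $d=k$ and
$\mu=k-\tau$, and we have the ratio bound $s\leq n(-\tau)/(k-\tau)$.

\section{Equality}

In \cite[Theorem~4.3]{GN} each of (i) and (ii) is said to be equivalent to equality. Two small examples show
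that, in general, neither suffices by itself.

Take two opposite vertices of $C_6$. Every other vertex is adjacent to exactly one of them, so (i) holds. But
$\mu=4$ and $d=2$, so the bound is $3$ while $s=2$. The partition here is equitable, so the same correction is
needed in parts (c) and (d) of \cite[Theorem~4.2]{GN}.

Next take one vertex of $2K_2$. The only Laplacian eigenvalues are $0$ and $2$, so (ii) holds. But the bound
is $2$ while $s=1$. This example depends on a non-constant $0$-eigenvector, and Godsil and Newman take the
$0$-eigenvectors to be constant.

Each condition does become sufficient when it is made more precise. Put $c=e/(n-s)$, the average cut degree
off $S$. Then $d+c=nd/(n-s)$, so \eqref{bound} says that
\[ d+c\leq\mu. \]
Together with (i), this shows that equality holds exactly when the cut degrees are $d$ on $S$ and $\mu-d$ off
$S$. That in turn says that $Lz=\mu z-(\mu-d)\one$, or that $z-\frac{\mu-d}{\mu}\one$ is a $\mu$-eigenvector.
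Conversely, if $z-\gamma\one$ is a $\mu$-eigenvector for some $\gamma$, then $Lz=\mu z-\mu\gamma\one$. The cut
degrees are then $\mu-\mu\gamma$ on $S$ and $\mu\gamma$ off $S$, and so $d+c=\mu$. We have shown the
following.

\begin{corollary}\label{cor:equality}
  Under the hypotheses of Theorem~\ref{thm:main}, these statements are equivalent:
  \begin{enumerate}[(a)]
    \item The bound is attained.
    \item $z$ is a linear combination of $\one$ and a $\mu$-eigenvector.
    \item Every vertex of $S$ has degree $d$, and every other vertex has exactly $\mu-d$ neighbours in
      $S$.\qed
  \end{enumerate}
\end{corollary}

In a connected graph (b) is the same as (ii). Thus we have every implication in \cite[Theorem~4.3]{GN} except
those that the examples refute. In a regular graph, (c) says that each vertex outside $S$ has $-\tau$
neighbours in $S$, and this makes the partition equitable. The criterion (c) is known: it is the case
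$M=\mu I-L$, $x=\one$ of Zhou's \cite[Theorem~3.1]{Zhou}.

\section{Comparing Proofs}

Godsil and Newman evaluate a positive semidefinite form $T+A$, with $A$ the adjacency matrix and $T$ diagonal,
at the vector $z-\frac{s}{n}\one$. They expand the result and then choose $T$ so that $T+A=\mu I-L$. Haemers
\cite{Haemers} applies interlacing to a quotient matrix of $L$. Zhou \cite{Zhou} applies the Cauchy-Schwarz
inequality with a group inverse. The shortest proof that we have seen is written out by Nica
\cite[Section~3.2]{Nica}. It computes the Rayleigh quotient of $nz-s\one$, and amounts to the inequality
$e\leq\mu s(n-s)/n$ of Mohar and Poljak \cite{MP}. In that proof, equality gives an eigenvector equation,
which must then be unpacked to find the cut degrees.

The chain \eqref{chain} uses two elementary inequalities where the Rayleigh quotient proof uses one. In return
there is no vector to choose and no quadratic form to expand, and conditions (i) and (ii) need no derivation.
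It also shows how much each condition contributes. If $z_\theta$ is the projection of $z$ onto the
$\theta$-eigenspace, then adding the two gaps in \eqref{chain} gives
\[
  e(\mu-d-c) = \sum_{i\in S}(b_i-d)^2+\sum_{i\notin S}(b_i-c)^2
  +\sum_\theta \theta(\mu-\theta)\,\lVert z_\theta\rVert^2 .
\]
In the example in $C_6$ only the last sum is non-zero, and in the example in $2K_2$ only the middle one is.

The ingredients of \eqref{chain} are old. Estimating a sum of squared neighbour counts in two ways is the
variance trick of finite geometry, and is also the method of Tanner \cite{Tanner}. When $S$ is a colour class
of a bipartite graph, the right inequality in \eqref{chain} is the classical fact that the greatest eigenvalue
of the line graph is at least its average degree. Nica \cite{NicaCut} uses Laplacian eigenvalues to bound the
error in local samples of a cut ratio. That work is close in spirit, and we have not excluded an overlap with
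it. We claim no priority for \eqref{chain} as an inequality.

The closest argument in \cite{GN} is the refinement, in Section~5.1, of a proof by Sarnak for regular graphs.
It bounds $\lVert Ax\rVert^2$ below by the Cauchy-Schwarz inequality, and above by
$\lambda^2\lVert x\rVert^2$, where $\lambda$ is the largest absolute value of a non-trivial eigenvalue. This
gives the ratio bound with $\lambda$ in place of $-\tau$, which can be weaker. Using
$\theta^2\leq\mu\theta$ avoids that loss, and needs neither regularity nor a centred vector.

We do not treat the bounds of \cite{GN} for other matrices, such as the adjacency matrix of an irregular
graph. None of them is used here.

\section{Erd\H{o}s-R\'enyi Graphs}\label{sec:ER}

\subsection{Loops}

Now allow loops, each counted once in the degree, and call a set independent if it spans no edge other than
loops. Suppose that $X$ is $k$-regular, that not all of its edges are loops, and that the eigenvalues of its
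adjacency matrix $A$ are at least $\tau$. Erasing the loops leaves a graph with Laplacian $kI-A$, so
$0<\mu\leq k-\tau$. If $S$ carries $s_1$ loops then its cut has $e=ks-s_1$ edges. Theorem~\ref{thm:main} says
that $ne\leq\mu s(n-s)$, and therefore
\[ (k-\tau)s^2+\tau ns-ns_1\leq0. \]
Solving for $s$ recovers \cite[Corollary~3.3]{GN}.

\begin{corollary}\label{cor:loops}
  Let $X$ be a $k$-regular graph on $n$ vertices, with loops allowed and with at least one edge that is not a
  loop. If its adjacency eigenvalues are at least $\tau$, then an independent set of size $s$ carrying $s_1$
  loops satisfies
  \[ s\leq n\,\frac{-\tau+\sqrt{\tau^2+4s_1(k-\tau)/n}}{2(k-\tau)}. \]
  \qed
\end{corollary}

\subsection{Polarity Graphs}

Let $X$ be the polarity graph of a projective plane of order $q$, with $a$ absolute points. Then $n=q^2+q+1$
and $k=q+1$. Two distinct lines meet in one point, so $A^2=qI+J$, where $J$ is the all-ones matrix. Every
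eigenvector orthogonal to $\one$ therefore has eigenvalue $\pm\sqrt q$, and we may take $\tau=-\sqrt q$. Since
$s_1\leq a$ and $n/(k-\tau)=q-\sqrt q+1$, Corollary~\ref{cor:loops} gives the following.

\begin{corollary}
  Put $r=q-\sqrt q+1$. If a polarity of a projective plane of order $q$ has $a$ absolute points, then an
  independent set in its polarity graph has size at most
  \[ \tfrac12\Bigl(r\sqrt q+\sqrt{qr^2+4ar}\Bigr). \]
  \qed
\end{corollary}

For $ER(q)$ we have $a=q+1$, and this is inequality (7) of \cite{GN}. Their bound for the generalized
quadrangle $W(q)$ comes from Corollary~\ref{cor:loops} in the same way, using the values quoted there:
$n=q^3+q^2+q+1$, $k=q+1$, $\tau=-\sqrt{2q}$ and $s_1\leq q^2+1$.

\end{document}
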